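# Minimal Ramsey 3-graphs without signal senders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemens and Person proved that the smallest minimum degree of a minimal $k$-Ramsey 3-graph for $K_t^{(3)}$ lies between $\binom{r_k(K_{t-1})}{2}$ and $k^{20kt^4}$. We give a short, self-contained proof that uses neither signal senders nor concentration inequalities. It improves the upper bound to $k^{17kt}$, which gives the right order of the exponent for fixed $k$. Their theorem on codegrees follows from the same construction.

## 1. Introduction

Fix $k\ge2$ and $t\ge4$. A *3-graph* is a 3-uniform hypergraph, and a *clique* is a copy of $K_t^{(3)}$. A colouring of the edges of a 3-graph with colours from $[k]$ is *good* if no clique is monochromatic. A 3-graph is *Ramsey* if it has no good colouring. It is *minimal Ramsey* if, in addition, no proper subhypergraph is Ramsey.

Let $s_{k,1}(K_t^{(3)})$, $s_{k,2}(K_t^{(3)})$ and $s'_{k,2}(K_t^{(3)})$ be the smallest vertex degree, the smallest codegree and the smallest positive codegree that occur in a minimal Ramsey 3-graph. Throughout,
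$$R=r_k(K_{t-1})$$
is the $k$-colour Ramsey number of the graph $K_{t-1}$.

### Previous results

Burr, Erdős and Lovász [1] introduced the minimum degree problem for graphs and solved it for complete graphs and two colours. For 3-graphs, the main theorem of Clemens and Person [2] is
$$2^{\frac12kt(1-o(1))}\le\binom R2\le s_{k,1}(K_t^{(3)})\le k^{20kt^4}.$$
They also proved that $s_{2,2}(K_t^{(3)})=0$ and $s'_{2,2}(K_t^{(3)})=(t-2)^2$, and they asked for the right order of the exponent in $s_{2,1}(K_t^{(3)})$. I know of no other proof of their upper bound and no improvement of it.

Their proof of the upper bound has two parts. The first forces a colour pattern through a chain of five gadgets: negative signal senders, rainbow stars, positive senders, positive senders with distant signal edges, and a final pattern gadget. The chain starts from the Erdős–Hajnal hypergraphs of large girth and chromatic number. The second part finds a suitable pattern using Ramsey multiplicity, estimates for overlapping cliques in random 3-graphs, and Janson's inequality.

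### What is new

**Theorem 1.** For all $k\ge2$ and $t\ge4$,
$$2^{\frac12kt(1-o(1))}\le\binom R2\le s_{k,1}(K_t^{(3)})\le k^8\,81^tR^{12}\le k^{17kt},$$
where $o(1)\to0$ as $t\to\infty$, uniformly in $k$.

This contains the main theorem of [2]. It also answers the question above, since it gives $s_{k,1}(K_t^{(3)})=2^{\Theta(t)}$ for every fixed $k$.

**Theorem 2.** For all $k\ge2$ and $t\ge4$, we have $s_{k,2}(K_t^{(3)})=0$ and $s'_{2,2}(K_t^{(3)})=(t-2)^2$.

Both parts of the earlier proof are replaced.

* We do not force the pattern to appear in a prescribed place. It is enough that it appears somewhere, and one explicit union of blow-ups achieves this (Lemma 3). This construction is the main new idea.
* We build the pattern from blocks that share no triples (Lemma 4). The relevant events are then independent, so one expectation and one union bound suffice.

The only results used without proof are Ramsey's theorem, which shows that minimal Ramsey 3-graphs exist, and the Erdős–Szekeres bound $R\le k^{kt}$.

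Several ideas are borrowed. Fox and Lin [5] forced a pattern at an unspecified place in their proof of the graph theorem of [1], by different means. Observation (2) below is also the starting point of the sender construction in [2]. Placing random structures in the blocks of a sparse hypergraph is a method of Nešetřil and Rödl [7]. Dudek and Rödl [3] used random partitions of blocks, and block systems like ours appear in [8]. The lower bounds use the known arguments, which we include for completeness.

## 2. Forcing a colour pattern

**Lemma 3.** Let $H$ be a clique-free 3-graph on $[n]$, and let $c:E(H)\to[k]$. There is a non-Ramsey 3-graph $G$, with vertex classes $V_1,\dots,V_n$, such that for every good colouring of $G$ there are $v_1\in V_1,\dots,v_n\in V_n$ satisfying
$$v_av_bv_x\text{ is an edge of colour }c(abx)\quad\text{for every }abx\in E(H).\tag{1}$$

**Proof.** Delete an edge $\alpha\beta\gamma$ from a minimal Ramsey 3-graph. The resulting 3-graph $F$ has a good colouring, and
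$$\text{every good colouring of $F$ uses all $k$ colours on the edges containing $\alpha\beta$.}\tag{2}$$
Otherwise we could give a missing colour to $\alpha\beta\gamma$. The colouring would remain good, because every clique containing $\alpha\beta\gamma$ has another edge containing $\alpha\beta$.

Put $W=V(F)\setminus\{\alpha,\beta\}$. The vertices of $G$ will be words over the alphabet $W$. We will choose each $v_x$ letter by letter, with each letter securing the colour of one edge.

*Construction.* For $x\in[n]$, list the edges of $H$ with largest vertex $x$ as $e_{x,0},\dots,e_{x,d(x)-1}$. Let $V_x$ be a copy of the set $W^{d(x)}$ of words of length $d(x)$, with different classes disjoint. If $d(x)=0$, then $V_x$ consists of the empty word. Write $V_x(p)$ for the set of words in $V_x$ that begin with $p$.

For each $x$ and each word $p$ of length $|p|<d(x)$, write $e_{x,|p|}=\{a<b<x\}$. Let the *piece* $F_{x,p}$ be the blow-up of $F$ with the following *parts*:
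$$\alpha\mapsto V_a,\qquad \beta\mapsto V_b,\qquad w\mapsto V_x(pw)\quad(w\in W).$$
Thus a triple is an edge of the piece when its vertices lie in three parts that correspond to an edge of $F$. Let $G$ be the union of all the pieces.

*Every good colouring contains the pattern.* Fix a good colouring of $G$, and suppose that $v_1,\dots,v_{x-1}$ have been chosen. To choose $v_x$, start with the empty word $p$. While $|p|<d(x)$, write $e_{x,|p|}=\{a<b<x\}$ and $i=c(abx)$. We claim that there is a letter $w$ such that
$$v_av_bu\text{ is an edge of colour }i\text{ for all }u\in V_x(pw).$$
If not, pick a counterexample $u_w\in V_x(pw)$ for every $w\in W$. Then $v_a$, $v_b$ and the $u_w$ span a copy of $F$ in $F_{x,p}$ in which no edge containing $v_av_b$ has colour $i$. This contradicts (2).

Replace $p$ by $pw$ and continue. After $d(x)$ steps we obtain a word $v_x$ satisfying (1) for all edges with largest vertex $x$.

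*The 3-graph $G$ is not Ramsey.* Say that a triple *crosses* a piece if its vertices lie in three different parts of that piece. A triple crossing $F_{x,p}$ is of one of two kinds.

* **(A)** It has at least two vertices in $V_x$, and any two of these have longest common prefix $p$.
* **(B)** It meets the three classes indexed by $e_{x,|p|}$, and its vertex in $V_x$ begins with $p$.

In either case the triple determines $x$ and $p$, so it crosses only one piece. Hence the pieces are edge-disjoint, and an edge of $G$ that crosses a piece belongs to that piece. Fix a good colouring of $F$, and give each edge of each piece the colour of the corresponding edge of $F$.

Let $K$ be a clique in $G$. If its vertices lay in distinct classes, (B) would give a clique in $H$. So some $V_x$ contains two vertices of $K$. Take the least such $x$, and choose distinct $u,u'\in K\cap V_x$ whose longest common prefix $p$ is as long as possible.

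For every other $y\in K$, the edge $uu'y$ crosses some piece, and by (A) this piece is $F_{x,p}$. So all vertices of $K$ lie in $F_{x,p}$. No part of this piece contains two of them: for $V_a$ and $V_b$ this follows from the choice of $x$, and for $V_x(pw)$ from the choice of $p$. Every edge of $K$ therefore crosses $F_{x,p}$ and so belongs to it. Thus $K$ is coloured like a clique of $F$, and is not monochromatic. ∎

## 3. A pattern that cannot be extended

**Lemma 4.** Let $n=k^4\,9^tR^6$. There are a clique-free 3-graph $H$ on $[n]$ and a colouring $c:E(H)\to[k]$ with the following property. For every $\psi:\binom{[n]}2\to[k]$, there are a $(t-1)$-set $S$ and a colour $i$ such that all pairs in $S$ have $\psi$-colour $i$, and all triples in $S$ are edges of $H$ with $c$-colour $i$.

**Proof.** Put $C=k^23^t$ and $D=CR^3$, so that $n=D^2$.

*Blocks.* Choose $m=Cn^2$ subsets of $[n]$ of size $R$, uniformly and independently. Call them *blocks*, and distinguish them by their indices. A given block contains a given triple with probability $\theta\le(R/n)^3$, so $m\theta\le D/n$.

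A *conflict* is either a triple together with two blocks containing it, or a 4-set together with four different blocks containing its four triples, one each. The expected number of conflicts is at most
$$\binom n3(m\theta)^2+\binom n4(m\theta)^4\le\frac{nD^2}6+\frac{D^4}{24}<n^2.$$
Fix an outcome with fewer than $n^2$ conflicts, and delete one block from each conflict. At least $Cn^2/2$ blocks remain, and they have no conflicts.

*The pattern.* For each remaining block $B$, choose a colour $i_B\in[k]$ and a labelling $B\to[t-1]$, all uniformly and independently. Put into $H$ every triple in $B$ that has three different labels, and give it colour $i_B$. This is well defined because no triple lies in two blocks.

Every outcome is clique-free. Indeed, suppose that $K$ is a clique. Take an edge $e$ of $K$, and let $B$ be its block. For each $y\in K\setminus e$, all four triples of $e\cup\{y\}$ lie in blocks. As there are no conflicts, two of them lie in the same block. This block contains $e\cup\{y\}$, so it is $B$. Hence $K\subseteq B$. But then the $t$ vertices of $K$ have distinct labels in $[t-1]$, which is impossible.

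Now fix $\psi$. By the definition of $R$, each block $B$ contains a $(t-1)$-set $S_B$ whose pairs all have the same $\psi$-colour. This set is as required if $i_B$ is that colour and the labels on $S_B$ are distinct. These events are independent for different blocks, and each has probability
$$\frac1k\cdot\frac{(t-1)!}{(t-1)^{t-1}}\ge\frac1{k3^t}=\frac kC.$$
The probability that none occurs is at most $(1-k/C)^{Cn^2/2}\le e^{-kn^2/2}$. There are only $k^{\binom n2}<e^{kn^2/2}$ choices of $\psi$, so some outcome works for all of them. ∎

## 4. Proof of Theorem 1

**Upper bound.** Take $(H,c)$ from Lemma 4, and then take $G$ from Lemma 3. For every transversal $T$ of $V_1,\dots,V_n$, add a new vertex $z_T$ and all $\binom n2$ edges consisting of $z_T$ and two vertices of $T$. Call the result $G^+$.

Suppose that $G^+$ has a good colouring. By Lemma 3, some transversal $T=\{v_1,\dots,v_n\}$ satisfies (1). Let $\psi(ab)$ be the colour of $v_av_bz_T$, and let $S$ be given by Lemma 4. Then $\{v_a:a\in S\}\cup\{z_T\}$ is a monochromatic clique, a contradiction.

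So $G^+$ is Ramsey, while $G$ is not. Any minimal Ramsey subhypergraph of $G^+$ therefore contains some $z_T$, and
$$s_{k,1}(K_t^{(3)})\le\binom n2\le k^8\,81^tR^{12}\le k^{kt}\cdot k^{4kt}\cdot k^{12kt}=k^{17kt}.$$

**Lower bound** (following [2] and Chvátal's argument in [4]). Let $v$ be a vertex of a minimal Ramsey 3-graph $M$, and let $L$ be the graph of pairs that form an edge with $v$.

Suppose that $\chi(L)<R$. Then $L$ has a homomorphism to $K_{R-1}$, so it inherits a $k$-colouring of its edges with no monochromatic $K_{t-1}$. Colour the edges of $M$ through $v$ accordingly, and use a good colouring on $M-v$. This is a good colouring of $M$, a contradiction.

Hence $\chi(L)\ge R$. In an optimal proper vertex colouring, any two classes are joined by an edge. Thus $\deg v=e(L)\ge\binom R2$.

The first inequality of the theorem is a classical estimate for graph Ramsey numbers. Put $\rho_j=r_j(K_{t-1})-1$. For $j\in\{2,3\}$ and large $t$, Erdős's random $j$-colouring on $\lfloor j^{(t-1)/2}\rfloor$ vertices has at most $j^{(t+1)/2}/(t-1)!<1$ monochromatic copies of $K_{t-1}$ in expectation. So $\rho_j\ge2^{j(t-2)/4}$ for these $j$. Lexicographic products of colourings with disjoint palettes give $\rho_{i+j}\ge\rho_i\rho_j$ (see [6]). Writing $k$ as a sum of 2s and 3s, we obtain $R-1\ge2^{k(t-2)/4}$, and hence $\binom R2\ge2^{k(t-2)/2-1}$. ∎

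## 5. Codegrees: proof of Theorem 2

**A pair of codegree zero.** Let $M$ be a minimal Ramsey subhypergraph of $G^+$, and let $z_T\in V(M)$. By (B), $G[T]$ is clique-free. So $G^+[T\cup\{z_T\}]$ has a good colouring: use one colour on the edges through $z_T$ and another on the rest. Hence $M$ has a vertex outside $T\cup\{z_T\}$. This vertex has codegree zero with $z_T$.

From now on let $k=2$ and $q=t-2$.

**Positive codegrees are at least $q^2$** (the argument of [1, 2]). Suppose that $u,v$ have codegree strictly between $0$ and $q^2$ in a minimal Ramsey 3-graph $M$. Let $N=\{w:uvw\in E(M)\}$. Delete the edges containing $uv$, and take a good colouring of what remains.

Choose a maximal family of disjoint $q$-sets $Q\subseteq N$ such that all triples in $Q\cup\{u\}$ are blue edges. It has fewer than $q$ members. For $w\in N$, colour $uvw$ red if $w$ lies in a member, and blue otherwise.

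A monochromatic clique must consist of $u$, $v$ and a $q$-set $Q'\subseteq N$. If it is blue, then $Q'$ extends the family. If it is red, then two vertices $w,w'\in Q'$ lie in the same member, so $uww'$ is blue. Both cases are impossible, so $M$ has a good colouring, a contradiction.

**Codegree $q^2$ occurs.** Put $n=q^2+2$, and split $X=[q^2]$ into $q$ rows of size $q$. Define a coloured 3-graph $H$ on $[n]$ as follows. A triple with at least two vertices in $X$ is a blue edge if its vertices in $X$ lie in one row, and a red edge if they lie in distinct rows. There are no other edges.

A clique in $H$ could not contain both $n-1$ and $n$, so it would have at least $q+1$ vertices in $X$. These would include two in one row and a third in another row, which form a non-edge. Thus $H$ is clique-free.

Let $G$ be the 3-graph constructed from $H$ in the proof of Lemma 3. No edge of $G$ meets both $V_{n-1}$ and $V_n$, since no edge of $H$ contains both $n-1$ and $n$.

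For each transversal $T=\{v_1,\dots,v_{n-1}\}$ of $V_1,\dots,V_{n-1}$, take a copy $G_T$ of $G$. These copies share $G-V_n$ and have disjoint last classes $V_n^T$. Their union is not Ramsey, because every clique lies in one copy and we can colour all copies alike. Now, for every $T$ and every $w\in V_n^T$, add the edges $v_xv_{n-1}w$ for $x\in X$. Each such pair $v_{n-1}w$ has codegree exactly $q^2$.

Suppose that the result has a good colouring. The procedure in Lemma 3 chooses $T=\{v_1,\dots,v_{n-1}\}$ using only $G-V_n$. Perform its last step in $G_T$, obtaining $v_n\in V_n^T$ such that (1) holds. If the edges $v_xv_{n-1}v_n$ are blue for all $x$ in some row, that row gives a blue clique with $v_{n-1}$ and $v_n$. Otherwise each row contains an $x$ for which this edge is red, and one such $x$ from each row gives a red clique.

So the result is Ramsey. Any minimal Ramsey subhypergraph contains an added edge, and hence a pair of positive codegree at most $q^2$. ∎

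## 6. Higher uniformity

Clemens and Person left uniformities $r\ge4$ for future work. The proof of Theorem 1 also shows that, for $t>r\ge3$ and $R=r_k(K_{t-1}^{(r-1)})$,
$$\frac R{r-1}\le s_{k,1}(K_t^{(r)})\le\left(k^23^tR^r\right)^{2r-2}.$$
Replace pairs, triples and 4-sets by sets of sizes $r-1$, $r$ and $r+1$, and make the following changes.

* In Lemma 3, replace $\alpha,\beta$ by $r-1$ vertices of the deleted edge. A set crossing $F_{x,p}$ still has at most one vertex in each class other than $V_x$, so it still determines $x$ and $p$. In place of $uu'y$, use any edge of $K$ containing $u,u',y$. This step needs $r\ge3$.
* In Lemma 4, take $D=CR^r$, $n=D^2$ and $m=Cn^{r-1}$. The expected number of conflicts is at most $n^{r-2}D^2/6+D^{r+1}/24<n^{r-1}$. Each $\psi$ fails with probability at most $e^{-kn^{r-1}/2}$, and there are $k^{\binom n{r-1}}<e^{kn^{r-1}/2}$ choices of $\psi$.

The vertices $z_T$ then have degree $\binom n{r-1}\le D^{2r-2}$. For the lower bound, the link of any vertex of a minimal Ramsey $r$-graph is $k$-Ramsey for $K_{t-1}^{(r-1)}$, so its edges cover at least $R$ vertices.

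## References

1. S. A. Burr, P. Erdős and L. Lovász, On graphs of Ramsey type, *Ars Combin.* 1 (1976), 167–190.
2. D. Clemens and Y. Person, Minimum degrees and codegrees of Ramsey-minimal 3-uniform hypergraphs, *Combin. Probab. Comput.* 25 (2016); arXiv:1502.01147.
3. A. Dudek and V. Rödl, On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers, *Combinatorica* 31 (2011), 39–53.
4. P. Erdős, R. J. Faudree, C. C. Rousseau and R. H. Schelp, The size Ramsey number, *Period. Math. Hungar.* 9 (1978), 145–161.
5. J. Fox and K. Lin, The minimum degree of Ramsey-minimal graphs, *J. Graph Theory* 54 (2007), 167–177.
6. H. Lefmann, A note on Ramsey numbers, *Studia Sci. Math. Hungar.* 22 (1987), 445–446.
7. J. Nešetřil and V. Rödl, On a probabilistic graph-theoretical method, *Proc. Amer. Math. Soc.* 72 (1978), 417–421.
8. V. Sviridenkov, A note on hypergraphs with asymmetric Ramsey properties, arXiv:2605.20949 (2026).
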